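\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\TT{{\mathrm T}}
\def\p{{\mathfrak p}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\inv{\mathrm{inv}}
\def\Fil{\mathrm{Fil}}
\def\Fr{\mathrm{Fr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Tate modules over geometric fields]
{Tate modules of abelian varieties over geometric fields of finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when Tate's conjecture on homomorphisms of abelian varieties holds over a function field over an algebraic closure of a finite field. We also prove that every abelian variety over such a field has the same Tate modules as one for which the conjecture holds.
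\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be an arbitrary prime and $\bar\F$ an algebraic closure of $\F_p$. Following Zarhin \cite{Z1}, a {\sl geometric field} is a finitely generated extension $L\ne\bar\F$ of $\bar\F$. Its absolute Galois group is denoted by $\Gal(L)$. For an abelian variety $X$ over $L$ and a prime $\ell\ne p$, let $X_\ell$ be the $\ell$-torsion of $X$, let $T_\ell(X)$ be its Tate module, and put $V_\ell(X)=T_\ell(X)\otimes\Q$. We put $\End^0_L(X)=\End_L(X)\otimes\Q$ and denote the center of this algebra by $Z(X)$. It is a product of totally real fields and CM fields.

Given a second abelian variety $Y$ over $L$, we say that $\TT(X,Y)$ {\sl holds} if the injection
\begin{equation}\label{adic}
\Hom_L(X,Y)\otimes\Z_\ell\hookrightarrow\Hom_{\Gal(L)}(T_\ell(X),T_\ell(Y))
\end{equation}
is bijective for all $\ell\ne p$ and the injection
\begin{equation}\label{modl}
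\Hom_L(X,Y)\otimes\Z/\ell\hookrightarrow\Hom_{\Gal(L)}(X_\ell,Y_\ell)
\end{equation}
is bijective for almost all (that is, all but finitely many) $\ell$. When $\TT(X,Y)$ fails, \eqref{adic} is bijective for no $\ell$; see Corollary \ref{count}.

Over fields finitely generated over $\F_p$ the analogous property always holds, by theorems of Tate, Zarhin and Mori \cite{Tate,MB,Z2}. Over $L$ it fails already for a constant ordinary elliptic curve. The main theorem of \cite{Z1} says that if $p>2$ and $\End_L(X)=\Z$, then $V_\ell(X)$ is absolutely simple for all $\ell\ne p$, and so is $X_\ell$ for almost all $\ell$. Since these modules are semisimple, this amounts to $\TT(X,X)$.

We treat all abelian varieties in all characteristics $p$. In the five theorems below, $L$ is a geometric field and $X,Y$ are abelian varieties of positive dimension over $L$. The first theorem describes the centralizer of the Galois action, with no assumption on $X$.

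\begin{thm}\label{main}
For every $X$ there is an abelian variety $X^\natural$ over $L$ such that:
\begin{itemize}
\item[(i)] the $\Gal(L)$-modules $T_\ell(X)$ and $T_\ell(X^\natural)$ are isomorphic for all $\ell\ne p$;
\item[(ii)] $\TT(X^\natural,X^\natural)$ holds.
\end{itemize}
In particular, the ring $R=\End_L(X^\natural)$ satisfies $\End_{\Gal(L)}(T_\ell(X))\cong R\otimes\Z_\ell$ for all $\ell\ne p$, and $\End_{\Gal(L)}(X_\ell)\cong R/\ell R$ for almost all $\ell$.
\end{thm}

\begin{ex}
If $X$ is defined over $\bar\F$, one may take for $X^\natural$ a power of a supersingular elliptic curve.
\end{ex}

The places $v$ of $Z(X)$ above $p$ index the factors of $Z(X)\otimes\Q_p$. They split the $p$-divisible group of $X$, up to isogeny, into factors $X[v^\infty]$. We put
$$\mu_X(v)=\dim X[v^\infty]\,/\,\mathrm{height}\,X[v^\infty].$$

\begin{thm}\label{criterion}
There is a $\Q$-subalgebra $F(X)\subset Z(X)$ such that $F(X)\otimes\Q_\ell$ is the center of $\End_{\Gal(L)}(V_\ell(X))$ for every $\ell\ne p$. The following are equivalent:
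\begin{itemize}
\item[(i)] $\TT(X,X)$ holds;
\item[(ii)] $F(X)=Z(X)$;
\item[(iii)] $\mu_X(v)$ depends only on the place of $F(X)$ below $v$.
\end{itemize}
\end{thm}

\begin{rem}
The inclusion of this center in $Z(X)\otimes\Q_\ell$ is proved in \cite{Z1} for $p>2$. For characteristic zero, see \cite[4.2.8 and Sect.~4.4]{Hodge2}.
\end{rem}

Call a product of totally real and CM fields {\sl unsplit} if complex conjugation fixes each of its places above $p$. For instance, $Z(X)$ is unsplit if $X$ has no simple factor of Albert type IV. This is the weakest condition on the center of a simple $X$ that can replace the assumption $\End_L(X)=\Z$.

\begin{thm}\label{unsplit}
\begin{itemize}
\item[(i)] If $Z(X)$ and $Z(Y)$ are unsplit, then $\TT(X,Y)$ holds. More generally, it holds if $\mu_X$ and $\mu_Y$ are identically $1/2$.
\item[(ii)] Let $\End_L^0(X)$ be commutative and unsplit. If $V_\ell(X)\cong V_\ell(Y)$ for one $\ell$, or $X_\ell\cong Y_\ell$ for infinitely many $\ell$, as $\Gal(L)$-modules, then $X$ and $Y$ are isogenous over $L$.
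\item[(iii)] If a CM field $E$ is not unsplit, then over some geometric field there is a simple $X$ with $Z(X)\cong E$ for which $\TT(X,X)$ fails.
\end{itemize}
\end{thm}

\begin{rem}
The main theorem and the isogeny theorem of \cite{Z1} are the cases $p>2$, $\End_L(X)=\Z$ of (i) (with $Y=X$) and of (ii).
\end{rem}

\begin{thm}\label{allY}
For a given $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $\TT(X,Y)$ holds for every $Y$ over $L$;
\item[(ii)] for all $n\ge1$, every $Y$ over $L$ with $V_\ell(Y)\cong V_\ell(X^n)$ for some $\ell\ne p$ is isogenous to $X^n$ over $L$;
\item[(iii)] $\End_L(X)\otimes\Z_p$ acts faithfully on the $p$-primary torsion of $X(\bar L)$.
\end{itemize}
\end{thm}

\begin{rem}
If $\End_L(X)=\Z$, condition (iii) says that $X$ has positive $p$-rank. Condition (iii) occurs in the work of Ambrosi \cite{Ambrosi}, where it governs the finite generation of the group of points over the perfect closure.
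\end{rem}

We call $X$ {\sl isotrivial} if $\Gal(L)$ acts on its Tate modules through finite quotients.

\begin{thm}\label{dimension}
Fix $p$ and $g\ge1$. Then $\TT(X,X)$ holds for all simple non-isotrivial $X$ of dimension $g$ over all geometric fields of characteristic $p$ if and only if $g$ is $1$ or a prime.
\end{thm}

\begin{rem}
Our examples with $g$ even are analogues of the non-rigid families of Faltings \cite{Faltings}; compare also Helm \cite{Helm}. No novelty is claimed for the mere existence of non-isotrivial counterexamples.
\end{rem}

In Section \ref{rep} we decompose Tate modules into simple constituents, by the method of \cite{Z1}. In Section \ref{twists} we classify, in the style of Honda and Tate, the simple abelian varieties that share a given constituent. Section \ref{deform} supplies examples, and the theorems are proved in Section \ref{proofs}.

\section{Representation theory}\label{rep}

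We fix $\bar\Q\subset\C$ and an embedding $\bar\Q\subset\bar\Q_\ell$ for every prime $\ell$, including $p$. Unless otherwise stated, $\ell\ne p$.

Finitely many abelian varieties over $L$, together with all $L$-homomorphisms between them, come from abelian schemes over a smooth geometrically connected variety $S/\F_q$ whose function field $K$ satisfies $K\bar\F=L$. We freely shrink $S$ and enlarge $q$. Put $G=\Gal(K)$ and $H=\Gal(L)$. Then $H$ is the kernel of $\deg:G\to\Gal(\bar\F/\F_q)=\hat\Z$. Put $G_n=\deg^{-1}(n\hat\Z)$. For a closed point $x\in S$, let $\Fr_x$ be the arithmetic Frobenius.

We use the following facts \cite[Th.~1.2, Cor.~2.3 and 2.7]{Z2}, valid for each $n$. The $G_n$-module $V_\ell(X)$ is semisimple with centralizer $\End_L(X)\otimes\Q_\ell$. For almost all $\ell$, the $G_n$-module $X_\ell$ is semisimple with centralizer $\End_L(X)\otimes\Z/\ell$.

The next lemma is a variant of those in \cite[Sect.~3]{Z1}.

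\begin{lem}\label{clifford}
Let $k$ be $\bar\Q_\ell$ or $\bar\F_\ell$. Let $W,W'$ be continuous representations of $G$ over $k$, of dimension at most $N$, that are simple $G_{N!}$-modules. Then they are simple $H$-modules. If they are isomorphic over $H$, then $W'\cong W\otimes\alpha^{\deg}$ for some $\alpha\in k^*$.
\end{lem}

\begin{proof}
By Clifford's theorem $W$ is semisimple over $H$. The stabilizer of an isotypic component is closed, contains $H$ and has index at most $N$. So it contains $G_{N!}$, and there is only one component. Thus $\End_H(W)$ is a matrix algebra, and an element $g\in G$ of degree $1$ acts on it as conjugation by some $z\in\End_H(W)$. This $z$ commutes with $g$ and $H$, hence with $G$, and is therefore a scalar. Consequently $\End_H(W)=\End_G(W)=k$. For the last assertion, take the character by which $G/H$ acts on the line $\Hom_H(W,W')$.
\end{proof}

For a simple abelian variety $A$ over $L$, put $D_A=\End^0_L(A)$ and $E_A=Z(A)$, and let $d_A$ be the index of $D_A$. Let $\Sigma$ be the set of isogeny classes of pairs $\xi=(A,\sigma)$, with $A$ simple and $\sigma:E_A\hookrightarrow\bar\Q$. The group $\Gal(\Q)$ acts on $\Sigma$, and the stabilizer of $\xi$ has fixed field $\sigma E_A$. Let $\Sigma(X)$ consist of the pairs for which $A$ is an isogeny factor of $X$; thus $\Sigma(X)=\Hom(Z(X),\bar\Q)$. If $A$ occurs $n_A\ge0$ times in $X$, put $m_X(\xi)=n_Ad_A$.

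Choose a primitive idempotent $e_\xi$ in the factor $D_A\otimes_{E_A,\sigma}\bar\Q$ of $D_A\otimes_\Q\bar\Q$, and put $W_\ell(\xi)=e_\xi(V_\ell(A)\otimes\bar\Q_\ell)$. By the facts recalled above, the $W_\ell(\xi)$ are simple and pairwise non-isomorphic over each $G_n$, and
\begin{equation}\label{decomp}
V_\ell(X)\otimes\bar\Q_\ell\cong\bigoplus_{\xi\in\Sigma(X)}W_\ell(\xi)^{m_X(\xi)}.
\end{equation}
Let $\pi_x$ be the Frobenius endomorphism of the fiber $A_x$. The trace of $\Fr_x^j$ on $W_\ell(\xi)$ is the trace of $e_\xi\pi_x^j\in\End(A_x)\otimes\bar\Q$. Hence the characteristic polynomial $P_x(\xi)$ of $\Fr_x$ on $W_\ell(\xi)$ has coefficients in $\bar\Q$ and does not depend on $\ell$. Moreover, $P_x(\gamma\xi)=\gamma P_x(\xi)$ for $\gamma\in\Gal(\Q)$. Its degree $r$, the {\sl rank} of $\xi$, satisfies
\begin{equation}\label{dimf}
2\dim A=[E_A:\Q]\,d_A\,r.
\end{equation}

Let $w$ be a place of $\bar\Q$ above $p$, viewed as a valuation, and let $v=\sigma^{-1}w$. The {\sl slopes of $\xi$ at $w$} are the $r$ numbers $w(\beta)/w(q^{\deg x})$, where $\beta$ runs through the roots of $P_x(\xi)$. An endomorphism of $A_x$ has the same trace on the Dieudonn\'e module as on the Tate module \cite[Ch.~V]{Demazure}. So these numbers, each repeated $d_A[E_{A,v}:\Q_p]$ times, are the Newton slopes of $A_x[v^\infty]$. We shrink $S$ so that for every $x$ they are those of $A[v^\infty]$, as we may by \cite[Sect.~2.3]{Katz}.

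Let $\mu_\xi(w)$ be the mean of the slopes of $\xi$ at $w$, so that $\mu_\xi(w)=\mu_A(v)$. Put
$$\delta_\xi(w)=\mu_\xi(w)-(\text{the least slope of $\xi$ at $w$}).$$
Then $0\le\delta_\xi\le\mu_\xi$. Since $\beta\bar\beta=q^{\deg x}$, the slopes at the complex conjugate place $\bar w$ are obtained from those at $w$ by $\lambda\mapsto1-\lambda$.

A function of $w$ is {\sl defined over} a number field $M\subset\bar\Q$ if it depends only on $w|_M$, or equivalently if it is fixed by $\Gal(M)$. A {\sl slope function} is a $\Q$-valued function $\mu$, defined over some CM field, with $\mu(w)+\mu(\bar w)=1$. Each $\mu_\xi$ is a slope function, defined over $\sigma E_A$.

Write $\xi\sim\eta$ if, for suitable $S/\F_q$, there is $\alpha\in\bar\Q^*$ such that for every $x$ the roots of $P_x(\eta)$ are those of $P_x(\xi)$ multiplied by $\alpha^{\deg x}$. This is an equivalence relation compatible with $\Gal(\Q)$. Its equivalence classes are called simply {\sl classes}. A power of $\alpha$ is a ratio of two Weil numbers of equal weight. So $\alpha$ is a unit outside $p$, all its conjugates have absolute value $1$, and
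\begin{equation}\label{shift}
\mu_\eta(w)-\mu_\xi(w)=w(\alpha)/w(q),\qquad \delta_\eta=\delta_\xi .
\end{equation}
We write $\delta_c$ for the common function $\delta_\xi$ on a class $c$.

\begin{lem}\label{classes}
\begin{itemize}
\item[(i)] $W_\ell(\xi)$ is a simple $H$-module. It is $H$-isomorphic to $W_\ell(\eta)$ if and only if $\xi\sim\eta$.
\item[(ii)] If $\xi\sim\eta$ and $\mu_\xi=\mu_\eta$, then $\xi=\eta$.
\item[(iii)] Fix $X$, and let $\bar W_\ell(\xi)$ be the semisimplified reduction of $W_\ell(\xi)$. For almost all $\ell$ we have $X_\ell\otimes\bar\F_\ell\cong\bigoplus\bar W_\ell(\xi)^{m_X(\xi)}$, and (i) holds for the $\bar W_\ell(\xi)$ with $\xi\in\Sigma(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{clifford} and Chebotarev's theorem. In (ii), \eqref{shift} and Kronecker's theorem show that $\alpha$ is a root of unity. Then $W_\ell(\xi)\cong W_\ell(\eta)$ over some $G_n$, so $\xi=\eta$.

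In (iii), the decomposition follows from \eqref{decomp}, semisimplicity and the Brauer--Nesbitt theorem. Let $n=(2\dim X)!$. For almost all $\ell$, the $G_n$-module $X_\ell$ is semisimple with centralizer of dimension $\sum m_X(\xi)^2$. This forces each $\bar W_\ell(\xi)$ to be simple over $G_n$, hence over $H$. If $\xi\sim\eta$, the reductions are $H$-isomorphic by (i).

Conversely, suppose that $\bar W_\ell(\xi)\cong\bar W_\ell(\eta)$ over $H$ for infinitely many $\ell$. For these $\ell$ we have $\bar W_\ell(\eta)\cong\bar W_\ell(\xi)\otimes\alpha_\ell^{\deg}$. Fix a closed point $y$, and let $b$ be the ratio of the constant terms of $P_y(\eta)$ and $P_y(\xi)$. Comparing determinants, we see that $\alpha_\ell$ is the reduction of a root of $T^{r\deg y}-b$. One root $\alpha\in\bar\Q$ occurs for infinitely many $\ell$. For each $x$, the relation between $P_x(\eta)$ and $P_x(\xi)$ that defines $\xi\sim\eta$ then holds modulo infinitely many primes, and so it holds in $\bar\Q$.
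\end{proof}

For a class $c$ put $m_X(c)=\sum_{\xi\in c}m_X(\xi)$.

\begin{cor}\label{count}
\begin{itemize}
\item[(i)] $\TT(X,Y)$ holds if and only if $\xi\in\Sigma(X)$, $\eta\in\Sigma(Y)$ and $\xi\sim\eta$ imply $\xi=\eta$. Otherwise \eqref{adic} is bijective for no $\ell$.
\item[(ii)] We have $m_X(c)=m_Y(c)$ for all $c$ if and only if $V_\ell(X)\cong V_\ell(Y)$ over $H$ for one (equivalently, every) $\ell$, and if and only if $X_\ell\cong Y_\ell$ over $H$ for infinitely many $\ell$. In this case $T_\ell(X)\cong T_\ell(Y)$ over $H$ for almost all $\ell$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Lemma \ref{classes} to $X\times Y$. The source of \eqref{adic} has rank $\sum_\xi m_X(\xi)m_Y(\xi)$, and the target has rank $\sum_c m_X(c)m_Y(c)$. For almost all $\ell$ the two sides of \eqref{modl} have these same dimensions. The cokernel of \eqref{adic} is torsion-free \cite[Sect.~1]{Tate}, and (i) follows.

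The equivalences in (ii) follow from the same lemma. For almost all $\ell$, the injection $\Hom_H(T_\ell(X),T_\ell(Y))/\ell\to\Hom_H(X_\ell,Y_\ell)$ is bijective, because the dimensions agree. An isomorphism $X_\ell\cong Y_\ell$ therefore lifts, and the lift is an isomorphism by Nakayama's lemma.
\end{proof}

\begin{rem}
The compatibility of geometric invariants with reduction modulo $\ell$ is known in much greater generality \cite{CHT}.
\end{rem}

Let $F_c\subset\bar\Q$ be the fixed field of the stabilizer of the class $c$. The function $\delta_c$ is defined over $F_c$. By Lemma \ref{classes}(ii), for $\xi=(A,\sigma)\in c$ we have
\begin{equation}\label{field}
\sigma E_A=F_c(\mu_\xi),
\end{equation}
where the right side is the smallest extension of $F_c$ over which $\mu_\xi$ is defined. The set $c\cap\Sigma(A)$ has $[\sigma E_A:F_c]$ elements. So $\TT(A,A)$ holds if and only if $\sigma E_A=F_c$.

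\section{Twists by Weil numbers}\label{twists}

\begin{thm}\label{honda}
For every class $c$, the map $\xi\mapsto\mu_\xi$ is a bijection from $c$ onto the set of slope functions $\mu$ with $\mu\ge\delta_c$.
\end{thm}

\begin{rem}
We lift to characteristic zero, apply a version of van Geemen's half twist \cite{vG}, and reduce again. The resulting passage between abelian varieties is akin to the exotic Hecke correspondences of Xiao and Zhu \cite{XZ}; see \cite{vHS} for their history and recent results. Lifts with a prescribed signature are also used in \cite{BJ}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{honda}]
Only surjectivity remains. Fix $\xi=(A,\sigma)\in c$ and a slope function $\mu\ge\delta_c$. Put $s=\mu-\mu_\xi$, so that $s(\bar w)=-s(w)$. The inequality $\mu\ge\delta_c$, used at $w$ and at $\bar w$, gives
\begin{equation}\label{range}
0\le\lambda+s(w)\le1\quad\text{for every slope $\lambda$ of $\xi$ at $w$.}
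\end{equation}
Choose a CM field $M\supset\sigma E_A$ over which $s$ is defined. Adjoining an imaginary quadratic field in which $p$ splits, we make $v\ne\bar v$ for all places $v\mid p$ of $M$. Put $n_v=[M_v:\Q_p]$. Adjoining roots of unity, we make all $n_vs(v)$ and $n_v\lambda$ integers.

Let $B=A\otimes_{E_A}M$. This is a power of $A$ with an embedding $M\subset\End^0_K(B)$. The slopes of $B[v^\infty]$ are those of $\xi$ above $v$, and
$$V_\ell(B)\otimes_{M\otimes\Q_\ell}\bar\Q_\ell\cong W_\ell(\xi)^{d_A}.$$
Choose a polarization of $B$ whose Rosati involution induces complex conjugation on $M$ \cite[Sect.~9]{Kottwitz}.

\smallskip
{\sl Step 1: a lift of $B$.} Let $k$ be the perfect closure of $K$, let $\Omega_0=W(k)[1/p]$, and let $\Omega$ be an algebraic closure of $\Omega_0$. Let $\Omega_1\subset\Omega$ be generated over $\Omega_0$ by all conjugates of $M$. After enlarging $q$, the extension $\Omega_1/\Omega_0$ is totally ramified. Number the embeddings $M\to\Omega$ that induce $v$ as $\tau_{v,1},\dots,\tau_{v,n_v}$, in such a way that
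$$\bar\tau_{v,i}=\tau_{\bar v,\,n_v+1-i}.$$
The contravariant rational Dieudonn\'e module of $B_k$ splits by places and slopes as $N=\bigoplus N_{v,\lambda}$. Let $N_{v,\lambda,i}$ be the $\tau_{v,i}$-eigenspace of $N_{v,\lambda}\otimes_{\Omega_0}\Omega_1$. Define a filtration with jumps in $\{0,1\}$ by
$$\Fil^1=\bigoplus_{v,\lambda}\ \bigoplus_{i\le\lambda n_v}N_{v,\lambda,i}.$$
It is $M$-stable. The polarization pairs $N_{v,\lambda,i}$ with $N_{\bar v,1-\lambda,n_v+1-i}$, and exactly one of these lies in $\Fil^1$. So $\Fil^1$ is its own annihilator.

We check weak admissibility. Let $N'\subset N$ be an $M$-stable subisocrystal. Frobenius permutes the factors of $M_v\otimes_{\Q_p}\Omega_0$ transitively, so $N'_{v,\lambda}$ is free over this algebra, say of rank $h$. It contributes $h\lambda n_v$ both to the Hodge number $t_H(N')$ and to the Newton number $t_N(N')$. Hence $t_H(N')=t_N(N')$; this applies in particular to $N'=N$. If some subisocrystal had $t_H>t_N$, so would the first step of the Harder--Narasimhan filtration of $N$. That step is canonical, hence $M$-stable, a contradiction.

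By \cite{CF}, \cite[Cor.~2.2.6]{Kisin} and Tate's full faithfulness theorem, weakly admissible filtered isocrystals with jumps in $\{0,1\}$ form a category anti-equivalent to that of $p$-divisible groups up to isogeny over the ring of integers $O$ of $\Omega_1$. (This holds for all $p$ and all perfect residue fields.) We obtain a $p$-divisible group over $O$ that lifts the $p$-divisible group of an abelian variety $k$-isogenous to $B_k$. Nonzero integer multiples of the polarization and of the elements of $M$ lift with it. The Serre--Tate theorem and Grothendieck's algebraization theorem give an abelian scheme over $O$. Let $\tilde B$ be its generic fiber. Then $M$ acts on $\tilde B$ up to isogeny, $\mathrm{Lie}(\tilde B)$ is dual to $\Fil^1$, and $V_\ell(\tilde B)\cong V_\ell(B)$ compatibly with $M$ and with the surjection $\Gal(\Omega_1)\to\Gal(k)=G$.

\smallskip
{\sl Step 2: the twist.} Put
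$$\epsilon(\tau_{v,i})=\begin{cases}1&\text{if } i>(1-s(v))n_v,\\ -1&\text{if } i\le -s(v)n_v,\\ 0&\text{otherwise.}\end{cases}$$
Then $\epsilon(\bar\tau)=-\epsilon(\tau)$ and $\sum_i\epsilon(\tau_{v,i})=s(v)n_v$. The field $\Omega$ has the cardinality of the continuum, so we may identify it with $\C$. By \eqref{range}, the $\tau$-eigenspace of $H_1(\tilde B,\C)$ has pure type $(0,-1)$ if $\epsilon(\tau)=1$, and pure type $(-1,0)$ if $\epsilon(\tau)=-1$.

Choose CM types $\Psi_1,\Psi_2$ of $M$ whose characteristic functions satisfy $1_{\Psi_1}-1_{\Psi_2}=\epsilon$. Let $C_j$ be an abelian variety of type $(M,\Psi_j)$, defined with its endomorphisms over a number field in $\Omega$ and having good reduction everywhere. Consider the rational Hodge structure
$$U=H_1(\tilde B,\Q)\otimes_M\Hom_M\bigl(H_1(C_2,\Q),H_1(C_1,\Q)\bigr).$$
The $\tau$-eigenspace of the second factor has type $(-\epsilon(\tau),\epsilon(\tau))$. Hence $U$ has only the types $(-1,0)$ and $(0,-1)$. It is a direct summand of $H_1(\tilde B,\Q)\otimes H_1(C_2,\Q)^\vee\otimes H_1(C_1,\Q)$, and so is polarizable. Thus $U=H_1(\tilde Y,\Q)$ for an abelian variety $\tilde Y$ over $\Omega$.

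The inclusion of $U$ in the triple tensor product is a Hodge class on a product of abelian varieties. By Deligne's theorem it is absolutely Hodge, so its $\ell$-adic component is fixed by an open subgroup of the Galois group \cite[2.9 and 2.11]{DeligneAH}. Therefore, over a finite extension $\Omega_2$ of $\Omega_1$,
$$V_\ell(\tilde Y)\cong V_\ell(\tilde B)\otimes\chi_1\chi_2^{-1},$$
where $\chi_j:\Gal(\Omega_2)\to(M\otimes\Q_\ell)^*$ gives the action on $V_\ell(C_j)$.

Enlarging $\Omega_2$, we may assume that its residue field contains a field $\F_{q^f}$ over which the reductions of $C_1,C_2$ are defined. Then $\chi_j$ is unramified and equals $\pi_j^{\deg/f}$, where $\pi_j\in M$ is the Frobenius of the reduction. The Shimura--Taniyama formula \cite[Lemme~5]{TateB} reads
$$v(\pi_j)/v(q^f)=\#\{i:\tau_{v,i}\in\Psi_j\}/n_v .$$
So an $f$th root $\alpha\in\bar\Q$ of $\pi_1/\pi_2$ satisfies $w(\alpha)/w(q)=s(w)$ for all $w$.

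\smallskip
{\sl Step 3: reduction.} The module $V_\ell(\tilde Y)$ is unramified, so $\tilde Y$ has good reduction \cite[Th.~1]{ST}. The residue field of $\Omega_2$ is the perfect closure of a finite separable extension $K'$ of $K$. A suitable Frobenius twist of the reduction is isogenous to it and descends to an abelian variety $Y'$ over $K'$. By construction, $V_\ell(Y')\otimes\bar\Q_\ell$ contains the restriction of $W_\ell(\xi)\otimes\alpha^{\deg}$ to $\Gal(K')$.

Let $Y$ be the Weil restriction of $Y'$ to $K$. Its Tate module is induced from that of $Y'$. By Frobenius reciprocity, $V_\ell(Y)\otimes\bar\Q_\ell$ contains the $G$-module $W_\ell(\xi)\otimes\alpha^{\deg}$. This module stays simple when $q$ is enlarged, so by \eqref{decomp} it becomes $W_\ell(\eta)$ for some $\eta\in\Sigma(Y_L)$. Then $\eta\in c$, and $\mu_\eta=\mu_\xi+s=\mu$ by \eqref{shift}.
\end{proof}

Next we compare endomorphism algebras within a class.

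\begin{thm}\label{brauer}
Let $\xi=(A,\sigma)$ and $\eta=(A',\sigma')$ lie in one class. Let $M\subset\bar\Q$ be a number field containing $\sigma E_A$ and $\sigma'E_{A'}$, and let $v$ be a finite place of $M$. Then in $\Q/\Z$
$$\inv_v(D_{A'}\otimes_{E_{A'}}M)-\inv_v(D_A\otimes_{E_A}M)=
\begin{cases}[M_v:\Q_p]\,(\mu_\eta-\mu_\xi)(v)&\text{if } v\mid p,\\ 0&\text{if } v\nmid p.\end{cases}$$
\end{thm}

\begin{proof}
After a Galois conjugation, $v$ is induced by the fixed embedding $\bar\Q\subset\bar\Q_\ell$, where now $\ell=p$ is allowed. Let $\alpha$ be as in \eqref{shift}. For $\gamma\in\Gal(M)$, the ratio $\gamma\alpha/\alpha$ is a root of unity by Kronecker's theorem. Enlarging $q$, we may thus assume that $\alpha\in M$.

For $\ell\ne p$ we work with continuous representations of $G$ over $M_v$. For $\ell=p$ we work with overconvergent $F$-isocrystals on $S$ with coefficients in $M_v$. In that case $V_p(A)$ denotes the dual of the relative $H^1_{\mathrm{cris}}$ of the abelian scheme, which is overconvergent by \cite{Etesse}, and we define $W_p(\xi)$ by means of $e_\xi$ as before.

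By the comparison of traces in Section \ref{rep}, $W_p(\xi)$ is a companion of each $W_{\ell'}(\xi)$ with $\ell'\ne p$; that is, they have the same Frobenius polynomials at all closed points. A companion of an irreducible object is irreducible, and two companions in the same category have isomorphic semisimplifications (Tsuzuki; see \cite[Th.~3.3.1]{Kedlaya}). Hence for every $\ell$, including $p$, the object $W_\ell(\xi)$ is irreducible and $W_\ell(\eta)\cong W_\ell(\xi)\otimes\mathcal L$. Here $\mathcal L$ is the constant object of rank one with geometric Frobenius $\alpha^{-1}$.

Put $\mathcal V(A)=V_\ell(A)\otimes_{E_A\otimes\Q_\ell}M_v$. Over $\bar\Q_\ell$ it becomes $W_\ell(\xi)^{d_A}$. Counting dimensions gives $\End\,\mathcal V(A)=D_A\otimes_{E_A}M_v$, and likewise for $A'$.

There is an object $\mathcal L_0$ with coefficients in $M_v$ that becomes a sum of copies of $\mathcal L$ over $\bar\Q_\ell$; put $\Lambda=\End\,\mathcal L_0$. For $\ell\ne p$ take the character $\alpha^{\deg}$, so that $\Lambda=M_v$. For $\ell=p$ and $q=p^n$, consider the cyclic algebra
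$$(W(\F_q)\otimes_{\Z_p}M_v)[\varphi]/(\varphi^n-\alpha),$$
where $\varphi$ acts on $W(\F_q)$ by Frobenius. As a left module over itself it is an $F$-isocrystal over $\F_q$, and we let $\mathcal L_0$ be its dual. Then $\Lambda$ is this cyclic algebra, whose invariant is $[M_v:\Q_p]\,v(\alpha)/v(q)$.

Over $\bar\Q_\ell$, both $\mathcal V(A)\otimes\mathcal L_0$ and $\mathcal V(A')$ are powers of $W_\ell(\eta)$. So the space of morphisms from the first to the second is a module over the central simple algebra
$$\End\,\mathcal V(A')\otimes_{M_v}\bigl(\End\,\mathcal V(A)\otimes_{M_v}\Lambda\bigr)^{\mathrm{op}}$$
whose dimension equals the degree of that algebra. Hence the algebra is split, and \eqref{shift} gives the formula.
\end{proof}

\begin{lem}\label{isotrivial}
Let $\xi=(A,\sigma)\in c$. Then $A$ is isotrivial if and only if $\delta_c=0$.
\end{lem}

\begin{proof}
Suppose that $H$ has finite image on $W_\ell(\xi)$. Some power of any element of $G$ centralizes this image, and so is a scalar by Lemma \ref{classes}(i). Hence the roots of $P_x(\xi)$ differ by roots of unity, and $\delta_c=0$.

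If $\delta_c=0$, Theorem \ref{honda} gives $(A_0,\sigma_0)\in c$ with all slopes equal to $1/2$. Over $\bar L$ the variety $A_0$ is isogenous to a power of a supersingular elliptic curve \cite[Th.~4.2]{Oort74}, so it is isotrivial. The $H$-modules $V_\ell(A)\otimes\bar\Q_\ell$ and $V_\ell(A_0)\otimes\bar\Q_\ell$ have the same simple summands, so $A$ is isotrivial as well.
\end{proof}

\section{Deformations}\label{deform}

We construct classes with known $F_c$ and small nonzero $\delta_c$. The method of deforming an abelian variety over $\bar\F$ to cut down its endomorphism algebra is classical; compare \cite{Oort88}.

Let $M_0\subset\bar\Q$ be an imaginary quadratic field in which $p=\p\bar\p$ splits. Let $F\subset\bar\Q$ be a totally real number field, and put $M=FM_0$. Choose a place $u\mid p$ of $F$, let $v_0$ be the place of $M$ above $u$ and $\p$, and put $n=[F_u:\Q_p]$.

\begin{lem}\label{family}
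Let $r\ge2$. Over some geometric field $L$ there is an abelian variety $X$ of dimension $r[F:\Q]$, with $M\subset\End_L^0(X)$, such that:
\begin{itemize}
\item[(i)] $M$ is its own centralizer in $\End^0_{\bar L}(X)$;
\item[(ii)] $X[v^\infty]$ is \'etale for $v\mid\p$, $v\ne v_0$;
\item[(iii)] $X[v_0^\infty]$ has dimension $1$, and its \'etale part has height $n$.
\end{itemize}
\end{lem}

\begin{proof}
For suitable $q$ there is a Weil $q$-number $\pi\in M$ with $v_0(\pi)/v_0(q)=1/(rn)$ that is a unit at the other places above $\p$. Honda--Tate theory with $M$-action (\cite[Sect.~10]{Kottwitz}, \cite[Sect.~V.2]{HT}) attaches to $\pi$ an abelian variety $X_0$ over $\bar\F$ of dimension $r[F:\Q]$. Its $M$-linear endomorphisms form a central division algebra $\Delta$ over $M$ of degree $r$, with invariant $1/r$ at $v_0$.

Choose a polarization inducing complex conjugation on $M$. After an isogeny we may assume that the maximal order of $M$ acts, and that the polarization induces an integer multiple of an isomorphism $X_0[\bar v_0^\infty]\cong X_0[v_0^\infty]^\vee$. The group $X_0[v_0^\infty]$ is a one-dimensional formal module of height $r$ over the integers of $M_{v_0}$. By \cite[Sect.~4]{Drinfeld} it has a deformation over $\bar\F[[t]]$ whose generic fiber has connected part of height $r-1$ over this ring. Deform $X_0[\bar v_0^\infty]$ dually, and the remaining factors trivially. The action of $M$ and the polarization lift, so we obtain an abelian scheme over $\bar\F[[t]]$. Its generic fiber, with the action of $M$, descends to an abelian variety $X$ over a geometric field $L\subset\bar\F((t))$. It satisfies (ii) and (iii).

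Let $C$ be the centralizer in (i). By specialization $C\subset\Delta$, so $C\otimes_MM_{v_0}$ is a division algebra. It acts $M_{v_0}$-linearly on the rational Tate module of the \'etale part of $X[v_0^\infty]$, which is a line over $M_{v_0}$. Hence $C=M$.
\end{proof}

By (i), $Z(X)\subset M$, and the $G$-module $V_\ell(X)\otimes_{M\otimes\Q_\ell}\bar\Q_\ell$ is simple. It equals $W_\ell(\xi)$, where $\xi\in\Sigma(X)$ is given by $Z(X)\subset M\subset\bar\Q$. So $\xi$ has rank $r$, and its class $c$ satisfies $F_c\subset Z(X)\subset M$. The slopes of $\xi$ above $v_0$ are $0$, taken once, and $1/((r-1)n)$, taken $r-1$ times. Therefore
\begin{equation}\label{delta}
\mu_\xi(v_0)=\delta_c(v_0)=\frac1{rn},\qquad \delta_c(\bar v_0)=\frac1{r(r-1)n},
\end{equation}
and $\delta_c$ vanishes at the other places of $M$. All this remains true over finite extensions of $L$.

\begin{lem}\label{ranktwo}
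Let $r=2$. After a finite extension of $L$ we have $F_c=F$. The function $\delta_c$ equals $1/(2n)$ at $u$ and vanishes at the other places of $F$.
\end{lem}

\begin{proof}
The character $\det W_\ell(\xi)$ has finite order on $H$ \cite[1.3.4]{Weil2}. Extend $L$ so that it is trivial; then $W_\ell(\xi)$ is self-dual over $H$. Comparing Frobenius eigenvalues, the complex conjugate $\bar\xi$ satisfies $W_\ell(\bar\xi)\cong W_\ell(\xi)^\vee(1)$. So $\bar\xi\in c$ and $F_c\subset F$. The values of $\delta_c$ are given by \eqref{delta}. As $\delta_c$ is defined over $F_c$, the place $u$ is the only place of $F$ above its restriction $u_0$ to $F_c$. It remains to show that the completion $k$ of $F_c$ at $u_0$ has degree $n_0=[k:\Q_p]$ equal to $n$.

Since $\delta_c\le1/2$, Theorem \ref{honda} and \eqref{field} give an element $(A_0,\sigma_0)$ of $c$ with slope function $1/2$ and center $F_c$. Over $\bar L$, the group $A_0[u_0^\infty]$ has two isoclinic parts, of slopes $\lambda_\pm=\frac12\pm\frac1{2n}$ and height $d_{A_0}n_0$. The $k$-linear endomorphisms of each part form a central simple $k$-algebra of degree $d_{A_0}$ and invariant $n_0\lambda_\pm$. Both algebras contain $D_{A_0}\otimes_{F_c}k$, and hence equal it. Thus $n_0(\lambda_+-\lambda_-)=n_0/n$ is an integer, and $n_0=n$.
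\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be a class that meets $\Sigma(X)$. Put $F=F_c$, $m=m_X(c)$ and
$$\mu_0=\frac1m\sum_{\xi\in c}m_X(\xi)\,\mu_\xi .$$
This is a slope function defined over $F$, and $\mu_0\ge\delta_c$. By Theorem \ref{honda} it belongs to some $\xi_0=(A_0,\sigma_0)\in c$. By \eqref{field}, $\sigma_0E_{A_0}=F$, so $\xi_0$ is the only element of $\Sigma(A_0)$ in $c$. We claim that $d_{A_0}$ divides $m$. Period and index agree over number fields, so it suffices to show that $m$ kills every local invariant of $D_{A_0}$.

Let $\xi_i=(A_i,\sigma_i)$, $i\ge1$, represent the $\Gal(F)$-orbits in $c\cap\Sigma(X)$. Put $E_i=\sigma_iE_{A_i}$ and $m_i=m_X(\xi_i)$. Then $m=\sum m_i[E_i:F]$, and $d_{A_i}$ divides $m_i$. Let $u\mid p$ be a place of $F$. Theorem \ref{brauer}, applied with $M=E_i$, gives in $\Q/\Z$
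\begin{align*}
0&=\sum_i m_i\sum_{v\mid u}\inv_v(D_{A_i})\\
&=m\cdot\inv_u(D_{A_0})+[F_u:\Q_p]\sum_im_i\sum_{v\mid u}[E_{i,v}:F_u]\bigl(\mu_{\xi_i}(v)-\mu_0(u)\bigr).
\end{align*}
The last double sum vanishes in $\Q$ by the definition of $\mu_0$. Hence $m\cdot\inv_u(D_{A_0})=0$. At finite places $u\nmid p$ the same computation applies without that sum.

If $F$ has a real place, it is totally real and $\mu_0=1/2$. For each $i$ there are then two cases. Either $E_i$ is a CM field and $[E_i:F]$ is even, or $\mu_{\xi_i}=1/2$, so that $\xi_i=\xi_0$ and $d_{A_0}\mid m_i$. In both cases $m_i[E_i:F]$ kills the real invariants of $D_{A_0}$. This proves the claim.

Let $X^\natural$ be the product of the varieties $A_0^{m/d_{A_0}}$, with one $c$ taken from each $\Gal(\Q)$-orbit of classes meeting $\Sigma(X)$. Every class $c$ contains at most one element of $\Sigma(X^\natural)$ and satisfies $m_{X^\natural}(c)=m_X(c)$. By Corollary \ref{count}, $\TT(X^\natural,X^\natural)$ holds, $V_\ell(X)\cong V_\ell(X^\natural)$ for all $\ell\ne p$, and $T_\ell(X)\cong T_\ell(X^\natural)$ for almost all $\ell$. For each of the finitely many remaining $\ell$, the image of $T_\ell(X)$ is an $H$-stable lattice in $V_\ell(X^\natural)$. We make it the Tate module by an $\ell$-power isogeny over $L$, which does not affect the other primes.
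\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
View $Z(X)$ as the algebra of $\Gal(\Q)$-equivariant functions $\Sigma(X)\to\bar\Q$. Let $F(X)$ consist of those that are constant on classes. By Lemma \ref{classes}(i), $F(X)\otimes\bar\Q_\ell$ is spanned by the projectors onto the $H$-isotypic components of $V_\ell(X)\otimes\bar\Q_\ell$. This proves the assertion about the center.

Conditions (i) and (ii) are equivalent by Corollary \ref{count}(i), and (ii) implies (iii). Assume (iii), and let $\xi\sim\eta$ in $\Sigma(X)$. As homomorphisms $Z(X)\to\bar\Q$, they agree on $F(X)$. Hence $\mu_\xi=\mu_\eta$, and $\xi=\eta$ by Lemma \ref{classes}(ii). This gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unsplit}]
(i) A slope function defined over an unsplit field equals $1/2$. Now apply Lemma \ref{classes}(ii) and Corollary \ref{count}(i).

(ii) By (i) and commutativity, $m_X(c)\le1$ for every $c$. By Corollary \ref{count}(ii), $m_Y(c)=m_X(c)$. If $m_X(c)=1$, then $c$ contains a single $\xi\in\Sigma(X)$ and a single $\eta\in\Sigma(Y)$. Both are fixed by $\Gal(F_c)$. So $F_c$ is isomorphic to a factor of $Z(X)$, hence is unsplit, and $\mu_\eta$ is defined over it. Thus $\mu_\eta=1/2=\mu_\xi$ and $\eta=\xi$. It follows that $X$ and $Y$ have the same simple factors with the same multiplicities.

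(iii) Let $F$ be the maximal real subfield of $E\subset\bar\Q$. Let $v\ne\bar v$ be places of $E$ above $p$, lying over the place $u_1$ of $F$. Over some $L$ there is a class $c$ with
$$F_c=F,\qquad\delta_c\le1/2,\qquad\delta_c(u_1)<1/2 .$$
Indeed, if $F=\Q$, take the class of a constant supersingular elliptic curve. Otherwise apply Lemma \ref{ranktwo}, with $u=u_1$ if $[F_{u_1}:\Q_p]>1$ and with $u\ne u_1$ if not.

Let $\mu$ equal $\frac12+\varepsilon$ at $v$, $\frac12-\varepsilon$ at $\bar v$, and $\frac12$ elsewhere. For a small rational $\varepsilon>0$ we have $\mu\ge\delta_c$, and $F(\mu)=E$. Theorem \ref{honda} and \eqref{field} give a simple $X$ with center $E\ne F_c$. So $\TT(X,X)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allY}]
The simple factors of $\End_L(X)\otimes\Q_p$ correspond to the places $v\mid p$ of $Z(X)$. So (iii) means that every $X[v^\infty]$ has a nonzero \'etale part. In other words, $\mu_\xi=\delta_\xi$ for all $\xi\in\Sigma(X)$.

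Suppose this is so, and let $\eta\sim\xi\in\Sigma(X)$. Then $\mu_\eta\ge\delta_\xi=\mu_\xi$. The difference $\mu_\eta-\mu_\xi$ changes sign under complex conjugation, so it vanishes and $\eta=\xi$. Thus each class meeting $\Sigma(X)$ has one element, and Corollary \ref{count} gives (i) and (ii).

Suppose instead that $\mu_\xi(w)>\delta_\xi(w)$ for some $w$ and some $\xi=(A,\sigma)\in\Sigma(X)$. Choose a CM field containing $\sigma E_A$ on which $w$ induces a place $v\ne\bar v$. Decrease $\mu_\xi$ by a small rational number at $v$, and increase it by the same number at $\bar v$. By Theorem \ref{honda}, the class $c$ of $\xi$ is infinite. So it contains a pair $(A',\sigma')$ for which $A'$ is not a factor of $X$. Then $\TT(X,A')$ fails, so (i) is false.

Put $a=m_{A'}(c)$ and $b=m_A(c)$. Both $\Sigma(A)$ and $\Sigma(A')$ are single Galois orbits, so $V_\ell(A^a)\cong V_\ell(A'^{\,b})$ by Corollary \ref{count}(ii). Let $X$ be isogenous to $A\times X_1$. Then $Y=A'^{\,b}\times X_1^a$ satisfies $V_\ell(Y)\cong V_\ell(X^a)$ but is not isogenous to $X^a$. So (ii) is false too.
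\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $g$ be $1$ or a prime. Suppose that $X$ is simple and non-isotrivial of dimension $g$, and that $\TT(X,X)$ fails. Take $\xi\in\Sigma(X)$, of class $c$ and rank $r$. By Lemma \ref{isotrivial}, $\delta_c\ne0$, so $r\ge2$. By Theorem \ref{unsplit}(i), $E_X$ is a CM field with a place $v$ at which $\mu_X(v)\ne1/2$. Formula \eqref{dimf} now forces $[E_X:\Q]=2$ and $d_X=1$. Hence $F_c=\Q$, and $p$ splits in $E_X$.

The function $\delta_c$ is thus a positive constant, at most $\min(\mu_X(v),1-\mu_X(v))$. In particular, $0<\mu_X(v)<1$ and $\delta_c\le1/2$. So $c$ contains a pair $(A_0,\sigma_0)$ with slope function $1/2$ and center $\Q$. The Rosati involution shows that $2\,\inv_p(D_{A_0})=0$. Theorem \ref{brauer} gives
$$0=\inv_p(D_{A_0})+\mu_X(v)-\tfrac12\quad\text{in }\Q/\Z .$$
Hence $\mu_X(v)\in\frac12\Z$, a contradiction.

Next let $g=2e$ with $e\ge2$. Take $X$ as in Lemmas \ref{family} and \ref{ranktwo}, with $[F:\Q]=e$. Either $n>1$, or there is a place $v\ne v_0$ above $\p$; in both cases $\mu_\xi$ is not identically $1/2$. By \eqref{field}, $Z(X)=M$, and so $\End^0_L(X)=M\ne F_c$. Thus $X$ is simple of dimension $g$ and $\TT(X,X)$ fails. It is non-isotrivial by Lemma \ref{isotrivial}.

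Finally let $g=er$ with $e,r\ge3$; this covers all odd composite $g$. Apply Lemma \ref{family} with $F=\Q$. By \eqref{delta}, $\delta_c(\p)\ne\delta_c(\bar\p)$. So $F_c=M_0$, and the variety of that lemma has endomorphism algebra $M_0$. By weak approximation there is a totally real field $E^+$ of degree $e$ with exactly two places above $p$, of local degrees $1$ and $e-1$. Let $v_1,v_2$ be the corresponding places of $E=E^+M_0$ above $\p$. Define a slope function over $E$ by
$$\mu(v_1)=\frac1r,\qquad\mu(v_2)=\frac1r+\frac1{e-1}.$$
Since $\frac1{r-1}+\frac1{e-1}\le1$, formula \eqref{delta} gives $\mu\ge\delta_c$. Let $A$ be the simple abelian variety provided by Theorem \ref{honda}.

The places $v_1,v_2$ have different restrictions to $M_0(\mu)$. So $v_1$ is the only place of $E$ above its restriction. As it has local degree $1$, we get $E_A=M_0(\mu)=E$. By Theorem \ref{brauer}, all invariants of $D_A$ vanish, so $D_A=E$, and $\dim A=er$ by \eqref{dimf}. Since $\delta_c\ne0$ and $E\ne F_c$, the variety $A$ is non-isotrivial and $\TT(A,A)$ fails.
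\end{proof}

\end{document}
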